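\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\leak}{\mathrm{leak}_{\EC}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Finite-key analysis for quantum key distribution\\ with independent settings and no sifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the asymmetric BB84 protocol, rounds spent on testing and sifting make the key fall short of its asymptotic length by an amount of order $N^{3/4}$, where $N$ is the number of detected signals. We show that this is not a necessary price for choosing bases independently. If Alice keeps her basis secret, the randomness of noisy preprocessing lets her adapt each bit to the basis that Bob announces afterwards. With three slightly tilted bases at Bob's side, the Kraus--Gisin--Renner rate is then reached with a loss of order $N^{1/2}$, at every nonzero error rate below its threshold. With unmodified entanglement-based hardware the loss is of order $N^{2/3}$. On a noiseless channel, a related protocol loses $N^{1/2}\log N$. Each order is matched by a converse for the corresponding class of protocols. The bounds are explicit and composable, hold against coherent attacks, and need neither a shared basis sequence nor a quantum memory.
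\end{abstract}

\section{Introduction}

Quantum key distribution (QKD) started with the BB84 protocol \cite{bb84}, followed by its entanglement-based form BBM92 \cite{bbm92}. Its performance was first described by asymptotic rates, such as $1-2h(Q)$ secret bits per signal at error rate $Q$ \cite{sp}. Kraus, Gisin and Renner (KGR) later found that Alice gains by flipping some of her bits at random \cite{kgr}. The resulting rate $r^*(Q)$ is higher, and stays positive up to $Q\approx12.4\%$.

A real experiment ends after $N$ detections and yields fewer bits than the asymptotic rate suggests. We call the difference the \textit{loss}. Cai and Scarani \cite{cs}, building on \cite{sr}, bounded it for practical implementations of asymmetric BB84 \cite{lca}. There each party uses the test basis with a small probability $p_X$. Sifting removes about $2Np_X$ signals, and the $Np_X^2$ tests leave an uncertainty that costs of order $\sqrt N/p_X$ bits. The best compromise is $p_X\sim N^{-1/4}$, with a loss of order $N^{3/4}$.

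Since then, each term of that bound has been sharpened, through uncertainty relations and phase-error estimates \cite{tlgr,ht}, better sampling bounds \cite{mzc}, R\'enyi entropies \cite{kbt,gt} and better hashing lemmas \cite{trt}. Preprocessing has also been studied at finite size \cite{mertz,staff}. None of these advances removes the conflict between sifting and testing. Hayashi computed the optimized second-order term and found it to be of order $N^{3/4}$ \cite{hay}. Sifting is avoided if the parties share a secret sequence of bases \cite{hkh}, or if Bob can store his signals. Protocols without sifting have also been proposed in other contexts, with an asymptotic analysis \cite{gg,mw}.

In the present paper the settings remain independent, and the order of the loss is nevertheless reduced:
\begin{center}
\begin{tabular}{llcc}
\hline
Error rate & Implementation & Sifted BB84 & This paper\\
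\hline
$Q>0$ & tilted receiver (Section \ref{sec3}) & $N^{3/4}$ & $N^{1/2}$\\
$Q>0$ & standard BBM92 (Section \ref{sec4}) & $N^{3/4}$ & $N^{2/3}$\\
$Q=0$ & tilted source and receiver (Section \ref{sec5}) & at least $N^{2/3}$ & $N^{1/2}\log N$\\
\hline
\end{tabular}
\end{center}
For $Q>0$ the loss is counted from $Nr^*(Q)$, and the comparison is among protocols with one-way reconciliation and bitwise preprocessing. For $Q=0$ it is counted from the capacity of $N$ bits, and the converse allows any post-processing. The main observation is that noisy qubit observables can be measured jointly \cite{busch}, and that the KGR protocol adds such noise anyway. Section \ref{sec2} explains this and proves a general finite-key bound, which the following sections apply.

\section{Finite-key formalism}
\label{sec2}

Logarithms $\log$ are binary, $h$ is the binary entropy, and $\|\cdot\|_\alpha$ is the Schatten norm. Measured quantities are printed in boldface. We assume that detection does not depend on the settings. Given the detection pattern, Alice and Bob then hold $N$ pairs of qubits in an arbitrary joint state $\rho$, and Eve holds a purification. This covers single-photon sources and untrusted sources of entanglement.

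\subsection{BB84 with an undisclosed basis}

Alice measures $Z$ with probability $1-p$ and $X$ with probability $p$, obtaining a bit $a$. Independently, Bob draws a setting $t$ with probability $\pi_t$ and obtains a bit $y$ by measuring
\begin{equation}
Z_t=\cos\theta_t\,Z+\sin\theta_t\,X .
\end{equation}
We also write $X_t=\cos\theta_t\,X-\sin\theta_t\,Z$. When all signals have been measured, Bob announces his settings. Alice does not announce hers. She forms her raw bit $u$ by flipping $a$ with probability $(1-c)/2$, where
\begin{equation}
c=\frac{\eta\cos\theta_t}{1-p}\ \text{ if she measured }Z,\qquad c=\frac{\eta\sin\theta_t}{p}\ \text{ if she measured }X .
\label{flip}
\end{equation}
This is possible whenever both values lie in $[-1,1]$. The mean of $(-1)^u$ is then represented by the operator $\eta\cos\theta_t Z+\eta\sin\theta_t X$, so the POVM for $u$ is
\begin{equation}
M_{u|t}=\tfrac12\left[1+(-1)^u\,\eta Z_t\right].
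\label{povm}
\end{equation}
The joint state of $t$, $u$, Bob and Eve depends only on this POVM. It is therefore \textit{exactly} the state that would arise if Alice had known $t$ in advance, measured $Z_t$, and flipped the result with probability $q=(1-\eta)/2$. The two parties obtain common bases with KGR preprocessing, and no round is discarded.

To avoid sacrificing rounds for tests, we estimate parameters after error correction, as in \cite{fmc,lev}. Some care is needed: publishing the errors $e=u\oplus y$ would tell Eve about the flips. Bob must keep them private, and the security proof must allow for that.

\subsection{Finite-key bound for the key length}

Consider any protocol in which each round has a public label $t$, drawn independently with probability $\pi_t$, a raw symbol $u$ and a further symbol $e$. The two symbols are described by a POVM $\{M_{u,e|t}\}$ on the pair of qubits. Rounds not used for the key have a blank $u$. The post-processing is as follows.
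\begin{enumerate}
\item Alice sends $\leak$ bits, a number that may depend on the labels. They include a two-universal hash of her raw key, of length $\lceil\log(1/\eps_{\EC})\rceil$.
\item Bob computes a guess of the raw key and checks it against the hash. We require that he knows all the $e_i$ whenever his guess is right.
\item Bob announces a length $\ell\in\{0,\dots,N\}$, with $\ell=0$ if the check failed. Both parties hash their strings to $\ell$ bits with a random Toeplitz matrix.
\end{enumerate}
The protocol is $\eps$-secure if, for every attack, replacing the two keys by a common uniform string of the announced length changes the final state by at most $\eps$ in trace distance.

Before the run, fix $s\in(0,1)$, a \textit{score} $f(t,e)\in\mathbb R\cup\{-\infty\}$, and a full-rank two-qubit \textit{reference state} $\sigma$. Put $\alpha=1+s$ and
\begin{equation}
W_{u|t}=\sum_e2^{sf(t,e)/\alpha}M_{u,e|t},\qquad
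O_t=\sigma^{-1/2}\sum_u\left(\sigma^{1/2\alpha}W_{u|t}\,\sigma^{1/2\alpha}\right)^{\alpha}\sigma^{-1/2}.
\label{Ot}
\end{equation}
Let $\Lambda$ be the largest eigenvalue of the $4\times4$ matrix $\sum_t\pi_tO_t$.

\begin{theorem}\label{th1}
The protocol is $(\eps_{\EC}+\eps_{\PA})$-secure if Bob announces $\ell>0$ only when
\begin{equation}
\ell\le\sum_{i=1}^Nf(\mathbf{t}_i,\mathbf{e}_i)-\Delta-\leak-\log(N+1),\qquad
\Delta=\frac Ns\log\Lambda+\frac\alpha s\log\frac1{\eps_{\PA}} .
\label{key}
\end{equation}
\end{theorem}

The terms have the following roles.
\begin{itemize}
\item The sum of the scores estimates Eve's uncertainty. It may depend on data that are never published.
\item The term $\Delta$ pays for fluctuations, smoothing and coherent attacks together.
\item The term $\log(N+1)$ pays for announcing $\ell$.
\end{itemize}
Weighting R\'enyi entropies by a score is an idea of Van Himbeeck and Brown, developed in \cite{at,fkrv}. The next lemma is a form of the known multiplicativity of $\alpha\to\alpha$ norms of completely positive maps \cite{djkr}. We prove the version we need. For strings $t$ and $u$, the symbols $\pi(t)$ and $W_{u|t}$ denote products over the rounds.

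\begin{lemma}\label{tensor}
For every operator $T\ge0$ on $N$ pairs,
$\sum_t\pi(t)\sum_u\|W_{u|t}^{1/2}\,T\,W_{u|t}^{1/2}\|_\alpha^\alpha\le\Lambda^N\|T\|_\alpha^\alpha$.
\end{lemma}

\begin{proof}
For one round, define
\[
x=\sigma^{1/\alpha},\qquad Y_{u,t}=W_{u|t}^{1/2}xW_{u|t}^{1/2},\qquad A_{u,t}=(\pi_t/\Lambda)^{1/2}\,Y_{u,t}^{s/2}W_{u|t}^{1/2}x^{-s/2}.
\]
The identity $B^\dagger(BB^\dagger)^sB=(B^\dagger B)^\alpha$, with $B=W_{u|t}^{1/2}x^{1/2}$, gives $\sum A_{u,t}^\dagger A_{u,t}=\sum_t\pi_tO_t/\Lambda\le1$. So $\Psi(\cdot)=\bigoplus_{u,t}A_{u,t}(\cdot)A_{u,t}^\dagger$ does not increase the trace. Moreover $\Psi(\sigma)=\bigoplus_{u,t}(\pi_t/\Lambda)Y_{u,t}^\alpha$.

The quantity $\|\omega^{-s/2\alpha}\,\Omega\,\omega^{-s/2\alpha}\|_\alpha^\alpha$ cannot increase when a channel acts on both $\Omega\ge0$ and $\omega\ge0$ \cite{fl}. The same holds for $\Psi^{\otimes N}$, since completing it to a channel adds one block with a non-negative contribution. Take $\omega=\sigma^{\otimes N}$ and $\Omega=(x^{s/2})^{\otimes N}T(x^{s/2})^{\otimes N}$. Before the map, the quantity equals $\|T\|_\alpha^\alpha$. After it, the block $(u,t)$ contributes $\pi(t)\Lambda^{-N}\|W_{u|t}^{1/2}TW_{u|t}^{1/2}\|_\alpha^\alpha$.
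\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
A wrong guess passes the check with probability at most $\eps_{\EC}$, and this event adds at most $\eps_{\EC}$ to the trace distance. It remains to treat the event that the guess is right and $\ell>0$. Fix the public seeds of error correction.

For a string of labels $t$, let $z$ collect Alice's messages and $\ell$. It takes at most $n_t=(N+1)2^{\leak}$ values. Let $\omega_{u,z|t}$ be Eve's unnormalized state for raw key $u$ and announcement $z$ within this event. Put $\Gamma(\omega)=\rho_E^{-s/2\alpha}\omega\rho_E^{-s/2\alpha}$, where $\rho_E$ is her marginal.

We use the hashing lemma of Dupuis \cite{dupuis}, which is homogeneous and so applies to unnormalized states. It says that hashing $\sum_u\ket u\bra u\otimes\omega_u$ to $\ell$ bits gives a mean trace distance from an ideal key of at most $2^{s\ell/\alpha}(\sum_u\|\Gamma(\omega_u)\|_\alpha^\alpha)^{1/\alpha}$. Sum this over $z$ with H\"older's inequality, and average over $t$ with Jensen's inequality. The total distance $d$ satisfies
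\[
d^\alpha\le\sum_t\pi(t)\sum_{u,z}\left\|(n_t2^{\ell})^{s/\alpha}\Gamma(\omega_{u,z|t})\right\|_\alpha^\alpha
\le\sum_t\pi(t)\sum_u\Big\|\Gamma\Big(\sum_z(n_t2^\ell)^{s/\alpha}\omega_{u,z|t}\Big)\Big\|_\alpha^\alpha .
\]
The second step is the superadditivity of $\|\cdot\|_\alpha^\alpha$ on positive operators.

In the event considered, Bob's scores are the true ones, so (\ref{key}) gives $n_t2^\ell\le2^{\sum_if(t_i,e_i)-\Delta}$. A POVM element $M$ leaves Eve with the transpose of $\rho^{1/2}M\rho^{1/2}$. The operator $\Gamma(\sum_z\cdots)$ is therefore at most the transpose of $2^{-s\Delta/\alpha}\rho^{1/2\alpha}W_{u|t}\rho^{1/2\alpha}$. The latter has the same norm as $2^{-s\Delta/\alpha}W_{u|t}^{1/2}\rho^{1/\alpha}W_{u|t}^{1/2}$. Lemma \ref{tensor} with $T=\rho^{1/\alpha}$ now gives $d^\alpha\le2^{-s\Delta}\Lambda^N=\eps_{\PA}^\alpha$.
\end{proof}

\subsection{Putting the bound into practice}
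\label{sec23}

Security holds for every choice of $s$, $f$ and $\sigma$. The error rate expected \textit{a priori} is used only to choose them well, and the following expansion shows how. Let $M_{u|t}=\sum_eM_{u,e|t}$ and $R_{u|t}=\sigma^{1/2}M_{u|t}\sigma^{1/2}$, and define
\begin{equation}
F_t=\sum_{u,e}f(t,e)M_{u,e|t},\qquad
G_t=\log\sigma-\sigma^{-1/2}\sum_uR_{u|t}\log R_{u|t}\;\sigma^{-1/2}.
\end{equation}

\begin{lemma}\label{taylor}
Suppose that all $M_{u|t}$ have full rank and that $\sum_t\pi_tF_t=\sum_t\pi_tG_t$. Put $f_t=1+\max_e|f(t,e)|$. There are $s_0,C_0>0$, depending only on $\sigma$ and the POVMs, such that $\log\Lambda\le C_0s^2\sum_t\pi_tf_t^2$ whenever all $sf_t\le s_0$.
\end{lemma}

\begin{proof}
By the rank condition, $O_t$ is a smooth function of $s$ and of the numbers $sf(t,e)$ near the origin. To first order, the $\alpha$-th power in (\ref{Ot}) equals its base plus $sR_{u|t}\ln R_{u|t}$. Also to first order, $\sum_uW_{u|t}=1+s\ln2\,F_t$ and $\sigma^{-1/2+1/2\alpha}=1-\frac s2\ln\sigma$. Hence $O_t=1+s\ln2\,(F_t-G_t)+O(s^2f_t^2)$. The linear terms cancel in the average over $t$.
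\end{proof}

We also need the cost of error correction. Let $\delta$ be the tolerated failure probability in the absence of an attack, and put $L=\ln(4/\eps\delta)$. Suppose that $n$ raw bits have independent errors of rate $\tilde Q\in(0,\frac12)$. Except with probability $\delta/4$, the errors lie in a Hamming ball of radius $n\tilde Q+\sqrt{nL/2}$. A two-universal hash that exceeds the logarithm of the size of this ball by $\log(4/\delta)$ bits identifies them, except with probability $\delta/4$. With $\eps_{\EC}=\eps/2$, this gives
\begin{equation}
\leak\le n\,h(\tilde Q)+O(\sqrt{nL}+L).
\label{leak}
\end{equation}
If another code is used, its actual leakage is inserted in (\ref{key}).

\section{Implementations with a tilted receiver}
\label{sec3}

\subsection{Asymptotic bounds}

Let $0<Q<\frac12$, and put $V=1-2Q$ and $V'=\sqrt{1-(1-\eta^2)(1-V^2)}$. Eve's uncertainty and the rate of the KGR protocol are \cite{kgr}
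\begin{equation}
S=1-h(Q)+h\Big(\frac{1-V'}2\Big),\qquad r(Q,\eta)=S-h(\tilde Q),\qquad\tilde Q=\frac{1-\eta V}2 .
\end{equation}
We write $r^*=\max_{0\le\eta\le1}r(Q,\eta)$ and assume $r^*>0$.

\textit{Every maximizer satisfies $0<\eta<1$.} Indeed $r(Q,0)=0$. At the other end, lowering $\eta$ from $1$ to $1-p$ raises $S$ by an amount of order $p\log(1/p)$, but raises $h(\tilde Q)$ only by $O(p)$. Some noise is thus always wanted, and it can be supplied by Alice's $X$ rounds.

The slope of $S$ is
\begin{equation}
\beta=\frac{\partial S}{\partial V}=\frac{V\,[j(V)-j(V')]}{1-V^2},\qquad j(x)=\frac{1-x^2}{2x}\log\frac{1+x}{1-x}.
\label{beta}
\end{equation}
It is positive for $\eta>0$, because $V'>V$ and $j(x)\ln2=1-\sum_{k\ge1}2x^{2k}/(4k^2-1)$ is decreasing.

\subsection{Finite-key security bound}

Fix $0<\eta<1$. Alice uses $X$ with probability $p=1-\eta$. Bob uses three settings $t=0,+1,-1$, with probabilities $\frac12,\frac14,\frac14$ and angles
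\begin{equation}
\theta_t=t\theta,\qquad\sin\theta=\min(1,p/\eta).
\end{equation}
The flips (\ref{flip}) are then admissible for all three settings. Every round enters the raw key, and $e=u\oplus y$. We write $v=\sin^2\theta$.

\subsubsection{Reference state}

Write the Bell states as $\ket{b,\varphi}=(\ket{0}\ket{b}+(-1)^\varphi\ket{1}\ket{1\oplus b})/\sqrt2$, and regard $b$ and $\varphi$ as two virtual qubits. Then $ZZ=(-1)^b$ and $XX=(-1)^\varphi$. Alice's $Z$ acts as the operator $\mathsf x$ that flips $\varphi$. With $Q_0=1-Q$, $Q_1=Q$ and $D=\mathrm{diag}(Q_0,Q_1)$, we choose
\begin{equation}
\sigma=D\otimes D=\tfrac14\left[1+V(ZZ+XX)-V^2\,YY\right].
\label{sigma}
\end{equation}
This state is invariant when both physical qubits undergo the same rotation in the $XZ$ plane. Computations for $t=0$ therefore carry over to every $t$.

\begin{lemma}\label{grad}
For the POVM (\ref{povm}) and the state (\ref{sigma}), $G_t=S+\beta\,(X_tX_t-V)$.
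\end{lemma}

\begin{proof}
Take $t=0$. Then $R_{u|0}=\frac12D\otimes\tau_u$ with $\tau_u=D^{1/2}(1+(-1)^u\eta\,\mathsf x)D^{1/2}$. The off-diagonal elements cancel in the sum over $u$. So $G_0$ is diagonal, with entries
\[
g_\varphi=1+\log Q_\varphi-(\tau_0\log\tau_0)_{\varphi\varphi}/Q_\varphi
\]
that do not depend on $b$. The eigenvalues of $\tau_0$ are $(1\pm V')/2$, whence $\sum_\varphi Q_\varphi g_\varphi=S$. Linear interpolation at these two eigenvalues shows that $\tau_0\log\tau_0+\frac12j(V')$ is a multiple of $\tau_0$. Therefore
\[
g_0-g_1=\log\frac{Q_0}{Q_1}+\frac{j(V')}2\Big(\frac1{Q_0}-\frac1{Q_1}\Big)=2\beta .
\]
These two relations determine $g_0$ and $g_1$.
\end{proof}

\subsubsection{Score and key length}

Bob's errors give access to $Z_tZ_t$, since $\sum_{u,e}(-1)^eM_{u,e|t}=\eta Z_tZ_t$. The average of $Z_tZ_t$ over $t=\pm1$ is $(1-v)ZZ+vXX$. With $\kappa_0=3-2/v$ and $\kappa_1=2/v-1$, it follows that
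\[
\sum_t\pi_t\kappa_{|t|}=1,\qquad
\sum_t\pi_t\kappa_{|t|}Z_tZ_t=\frac v2\,ZZ+\Big(1-\frac v2\Big)XX=\sum_t\pi_tX_tX_t .
\]
By Lemma \ref{grad}, the score
\begin{equation}
f(t,e)=S+\beta\kappa_{|t|}\left[(-1)^e/\eta-V\right]
\label{scoreA}
\end{equation}
satisfies the hypothesis of Lemma \ref{taylor}.

Let $\mathbf N_k$ be the number of rounds with $|t|=k$, and $\mathbf E_k$ the error rate that Bob finds in them. Theorem \ref{th1} allows any length
\begin{equation}
\ell\le NS+\beta\sum_{k=0,1}\kappa_k\mathbf N_k\left[\frac{1-2\mathbf E_k}\eta-V\right]-\Delta-\leak-\log(N+1).
\label{keyA}
\end{equation}

The constant $\Lambda$ in $\Delta$ involves only $2\times2$ matrices. Define
\begin{equation}
J_\varphi(\mu,\nu)=\frac2{Q_\varphi}\left[\Big(D^{1/2\alpha}\Big(\mu\,\frac{1+\mathsf x}2+\nu\,\frac{1-\mathsf x}2\Big)D^{1/2\alpha}\Big)^\alpha\right]_{\varphi\varphi}.
\end{equation}
In the Bell basis rotated by $\theta_t$, the matrix $O_t$ is diagonal. With $w_e=2^{sf(t,e)/\alpha}$, its entries are $O^{|t|}_{b\varphi}=J_\varphi\big((1-q)w_b,\;q\,w_{b\oplus1}\big)$. The rotation fixes $\ket{0,0}$ and $\ket{1,1}$, and turns the plane of $\ket{0,1}$ and $\ket{1,0}$ by $\theta_t$. Cross terms cancel between $t=\pm1$, so
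\begin{equation}
\Lambda=\tfrac12\max\left\{
\begin{array}{ll}
O^0_{00}+O^1_{00},&\ O^0_{01}+(1-v)O^1_{01}+vO^1_{10},\\[2pt]
O^0_{11}+O^1_{11},&\ O^0_{10}+(1-v)O^1_{10}+vO^1_{01}
\end{array}\right\}.
\end{equation}

\subsection{\textit{A priori} expected values}

\begin{theorem}\label{th2}
Let $0<Q<\frac12$ with $r^*(Q)>0$, and let $\eta$ be a maximizer. There is a constant $C(Q)$ such that, for all $N$ and all $\eps,\delta\in(0,1)$, the protocol above can be run with $\eps$-security against all attacks so that, on a depolarizing channel with error rate $Q$,
\begin{equation}
\ell\ge N\,r^*(Q)-C(Q)\sqrt{N\ln(4/\eps\delta)}
\end{equation}
with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Take $\eps_{\EC}=\eps_{\PA}=\eps/2$ and $s=\sqrt{L/N}$. If this $s$ is too large for Lemma \ref{taylor}, the claim is void for large enough $C(Q)$. Otherwise the lemma gives $\Delta=O(Ns+L/s)=O(\sqrt{NL})$.

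On the depolarizing channel, the $e_i$ are independent with mean $\tilde Q$ for every setting. The scores (\ref{scoreA}) are thus independent and bounded, with mean $S$. By Hoeffding's inequality their sum is at least $NS-O(\sqrt{NL})$, except with probability $\delta/4$. Insert this and (\ref{leak}) into (\ref{keyA}).
\end{proof}

Proposition \ref{prop1} below shows that the order $\sqrt N$ cannot be improved by sharing the bases in advance.

\section{Entanglement-based implementations with threshold detectors}
\label{sec4}

\subsection{Finite-key security bound and \textit{a priori} expected values}

We now keep the standard BBM92 hardware, in which both parties actively choose between $Z$ and $X$. If double clicks are assigned to random bits, threshold detectors are equivalent to qubit measurements \cite{squash}. Theorem \ref{th1} then applies to the $N$ coincidences, whatever the source emits.

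Alice uses $X$ with the constant probability $p=1-\eta$, and Bob with a small probability $p_B$. There are three labels.
\begin{itemize}
\item Bob measured $Z$. Alice does not disclose her basis. She sets $u=a$ if she measured $Z$, and draws $u$ at random otherwise. This is (\ref{flip}) with $\theta_t=0$. The score is $S$.
\item Both measured $X$. Alice discloses her basis and her bit, and the bit is counted in $\leak$. The symbol $u$ is blank, $e=a\oplus y$, and the score is $\tilde f_e=(1-p_B)\beta\,[(-1)^e-V]/(p\,p_B)$.
\item Bob measured $X$ and Alice $Z$. She discloses her basis, $u$ is blank, and the score is $0$.
\end{itemize}
Let $\mathbf n$ and $\mathbf m$ count the rounds of the first two kinds, and let $\mathbf{e_X}$ be the error rate in the second. With the reference state (\ref{sigma}), Theorem \ref{th1} gives
\begin{gather}
\ell\le\mathbf nS+\frac{(1-p_B)\beta\,\mathbf m}{p\,p_B}\,(1-2\mathbf{e_X}-V)-\Delta-\leak-\log(N+1),\label{keyB}\\
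\Lambda=\max_{\varphi=0,1}\left[(1-p_B)\,2^{sS}J_\varphi(1-q,q)+p\,p_B\,2^{s\tilde f_\varphi}+(1-p)p_B\right].
\end{gather}

\begin{theorem}\label{th3}
Take $Q$ and $\eta$ as in Theorem \ref{th2}, and suppose that the coincidences are independent with error rate $Q$ in both bases. Then (\ref{keyB}) yields an $\eps$-secure key of length $\ell\ge Nr^*(Q)-C'(Q)\,N^{2/3}L^{1/3}$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Blank rounds have $G_t=0$. By Lemma \ref{grad}, both $\sum_t\pi_tF_t$ and $\sum_t\pi_tG_t$ equal $(1-p_B)[S+\beta(XX-V)]$. Choose $p_B=(L/N)^{1/3}$ and $s=p_B^2$. As before, we may assume that $p_B$ is small. Then $s\tilde f_e=O(p_B)$, and Lemma \ref{taylor} gives $\Delta=O(Ns/p_B+L/s)=O(Np_B)$.

The scores have mean $(1-p_B)S$, variance $O(1/p_B)$ and size $O(1/p_B)$. By Bernstein's inequality, their sum is at least $NS-O(\sqrt{NL/p_B}+L/p_B+Np_B)=NS-O(Np_B)$, and also $\mathbf m=O(Np_B)$. Both hold except with probability $\delta/2$. Finally, (\ref{leak}) gives $\leak\le Nh(\tilde Q)+O(Np_B)$.
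\end{proof}

The same substitution helps at every block size. In any sifted protocol with flip probability $q$, Alice can drop the flips and instead replace a fraction $2q$ of her $Z$ measurements by $X$. When Bob announces $Z$, she passes these off as $Z$ rounds with a random bit. The key rounds are unchanged, and the number of tests increases.

\subsection{Comparison with the sifted protocol}

We now show that better proofs for the sifted protocol cannot close the gap. We use the accounting of \cite{cs} and its successors, in which the leakage is subtracted in full. Alice sends a message of $\leak$ bits, from which Bob recovers the raw key. She hashes the raw key to $k$ bits, which must be secret from an Eve who does not see this message. The net length is $k-\leak$.

\begin{proposition}\label{prop1}
Let $0<Q<\frac12$ with $r^*>0$. Suppose that $\eps\le\frac1{10}$, and that the protocol succeeds with probability at least $\frac9{10}$ on the depolarizing channel. There is $c>0$ such that the following hold for large $N$.
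\begin{enumerate}
\item[(a)] Let the parties measure $Z$ or $X$, choosing $X$ independently in each round with probabilities $p_A$ and $p_B$. Let the raw bits have POVM $\frac12(1\pm\eta Z)$. The values of $p_A$, $p_B$ and $\eta$ may depend on $N$. If the raw key consists of the rounds in which both chose $Z$, then $k-\leak\le Nr^*-cN^{3/4}$. If it consists of those in which Bob chose $Z$, then $k-\leak\le Nr^*-cN^{2/3}$.
\item[(b)] If all rounds enter the raw key, with common bases $Z_t$ and the POVM (\ref{povm}) for a fixed optimal $\eta$, then $k-\leak\le Nr^*-c\sqrt N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two known facts about $N$ independent rounds.

First, suppose that a function of the raw key is within trace distance $d<1$ of an ideal $k$-bit key. Then $k$ is at most the min-entropy of the raw key with smoothing $\sqrt{2d-d^2}$. This is at most $NH(U|E)+O(\sqrt N)$, with a constant depending only on $d$ and the dimensions \cite{book}. For a fixed state and $2d-d^2<\frac12$, it is at most $NH(U|E)+O(\log N)$ \cite{th}.

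Second, reconciliation that succeeds with probability $\frac9{10}$ needs $\leak\ge NH(U|Y)-O(\sqrt N)$. For a fixed binary symmetric source with error rate in $(0,\frac12)$, it needs $\leak\ge NH(U|Y)+c\sqrt N$ \cite{tmpe}. The entropies are conditioned on the labels.

(b) Eve distributes $\sigma^{\otimes N}$ and keeps its purification. For measurements in the $XZ$ plane, this reproduces the depolarizing channel. If we disregard aborts, Alice's hashed string is within $d=\frac15$ of ideal. Since $H(U|E)=S$, the two facts give the claim.

(a) Let $\gamma$ be the probability of a key round, and put $m=Np_Ap_B$. Eve changes the state (\ref{sigma}) by raising the probability of $\varphi=1$ to $Q+\xi$, where $\xi=c_1/\sqrt{1+m}$. Only the rounds in which both parties measure $X$ are affected. The relative entropy between the two distributions of all the data is $O(m\xi^2)$. By Pinsker's inequality, their distance is at most $\frac1{10}$ for small $c_1$. Alice's hashed string is then within $d=\frac3{10}$ of ideal, and
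\[
k-\leak\le N\gamma\left[r(Q,\eta)-\big(S(Q)-S(Q+\xi)\big)\right]+O(\sqrt N).
\]
If $\gamma\le\frac12$ or $r(Q,\eta)\le r^*/2$, the loss is linear in $N$. Otherwise $\eta$ is bounded away from $0$, so the slope (\ref{beta}) is bounded below. The loss is then at least
\[
N(1-\gamma)r^*+c_2N/\sqrt{1+m}-O(\sqrt N).
\]
In the first case $N(1-\gamma)\ge N\max(p_A,p_B)\ge\sqrt{Nm}$. In the second $N(1-\gamma)=Np_B\ge m$. Minimizing over $m$ gives the two claims.
\end{proof}

For large $N$, the keys of Theorems \ref{th2} and \ref{th3} therefore exceed by order $N^{3/4}$ every length that can be certified in this way for the sifted protocol.

\section{Implementations on a noiseless channel}
\label{sec5}

\subsection{Asymptotic bounds}

At $Q=0$ the capacity is one bit per signal, and added noise only hurts. The sifted protocol without preprocessing loses at least of order $N^{2/3}$ bits. This follows from the proof of Proposition \ref{prop1}(a), because the phase error rate $\xi=1/[10(1+m)]$ now changes the data with probability at most $\frac1{10}$.

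To do better we use two nearly parallel bases on both sides. Matsumoto and Watanabe proposed such bases to obtain key from mismatched outcomes in the asymptotic limit \cite{mw}. Here the angle shrinks with $N$.

\subsection{Finite-key security bound and \textit{a priori} expected values}

Each party chooses the angle $+\theta$ or $-\theta$, uniformly and independently, with $v=\sin^2\theta\le\frac12$. Both signs are announced. Alice's outcome is the raw bit $u$, and $e=u\oplus y$. Bob corrects errors only in the rounds with different signs, and keeps his own bits in the others.

\begin{theorem}\label{th4}
For $N\ge2$, this protocol is $(\eps_{\EC}+\eps_{\PA})$-secure if, when the check is passed,
\begin{equation}
\ell\le N-\sqrt N\log\mathrm e-\Big(1+\frac{\ln N}v\Big)\log\frac1{\eps_{\PA}}-\leak-\log(N+1).
\label{keyC}
\end{equation}
For fixed $\eps$, on the noiseless channel it yields an $\eps$-secure key of length
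\[
\ell\ge N-(1+o(1))\sqrt{N\ln(1/\eps)}\,\log N
\]
with probability tending to $1$.
\end{theorem}

\begin{proof}
Give the score $-\infty$ to an error in a round with equal signs, and $1$ to all other outcomes. If Bob's guess is right, the scores sum to $N$. Take $\sigma=D\otimes D$ with $D=\mathrm{diag}(1-\lambda,\lambda)$, and put $\varrho=[(1-\lambda)/\lambda]^{s/\alpha}$.

In the Bell basis rotated by Alice's angle, her projectors are $1\otimes\frac12(1\pm\mathsf x)$. The matrices $D^{1/2\alpha}\frac12(1\pm\mathsf x)D^{1/2\alpha}$ have rank one, with eigenvalue $\frac12[(1-\lambda)^{1/\alpha}+\lambda^{1/\alpha}]$. Hence
\[
O_t=(1+\varrho^{-1/s})^s\;P\otimes\mathrm{diag}(1,\varrho),
\]
where $P=1$ for different signs, and $P$ projects on $b=0$ for equal signs. Averaging over the four labels gives
\[
\Lambda=(1+\varrho^{-1/s})^s\max\left\{1,\ \frac\varrho2,\ (1-v)\varrho+\frac v2,\ v\varrho+\frac{1-v}2\right\}.
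\]
Choose $\lambda$ so that $\varrho=(1-v/2)/(1-v)$. Then the maximum equals $1$, and $\ln\varrho\ge v/2$. With $s=v/\ln N$ we get $\varrho^{-1/s}\le N^{-1/2}$, and Theorem \ref{th1} gives (\ref{keyC}).

Now take $v=2\sqrt{\ln(1/\eps)/N}$, $\eps_{\EC}=\eps/N$ and $\eps_{\PA}=\eps-\eps_{\EC}$. On the noiseless channel, errors occur only for different signs, and then with probability $v$. With probability tending to $1$ there are at most $w=(1+o(1))Nv/2$ of them. Hashing as in Section \ref{sec23} costs $w\log(\mathrm eN/w)+O(\log N)=(1+o(1))\frac{Nv}4\log N$ bits. The loss is thus $(1+o(1))[Nv/4+\ln(1/\eps)/v]\log N$, as claimed.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop2}
In each of $N$ rounds, let Alice send a uniform bit encoded in a qubit basis, and let Bob measure in a qubit basis. Suppose that the bases are drawn independently from two arbitrary distributions, which may depend on $N$, and allow any public post-processing. If the protocol is $\frac1{10}$-secure and gives $\ell$ bits with probability at least $\frac9{10}$ on the noiseless channel, then $\ell\le N-c\sqrt N\log N$ for large $N$, with an absolute constant $c>0$.
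\end{proposition}

\begin{proof}
We use two hypothesis-testing converses. Each bounds the length of a key within trace distance $\frac3{10}$ of ideal by $\chi+O(1)$, provided that a certain log-likelihood ratio is at most $\chi$ with probability at least $\frac34$.
\begin{itemize}
\item In \cite{tw}, the ratio compares the parties' data with the product of its marginals.
\item In \cite{wtb}, applied to $N$ uses of a channel that flips the phase with probability $g$, it compares $N$ samples of $(1-g,g)$ with uniform bits.
\end{itemize}

Label the bases by their Bloch axes $a$ and $b$. Let $d_{ab}$ be the sine of the angle between them, which is a metric on axes. The error probability $z_{ab}\le\frac12$ satisfies $d_{ab}^2=4z_{ab}(1-z_{ab})$. Put
\[
I=\mathbb E\left[z_{ab}\min\{\log(1/z_{ab}),\log N\}\right].
\]

Suppose first that $I\ge N^{-1/2}\log N$. In the first converse, each round contributes at most $1$ to the ratio, and a round with an error contributes $1-\log(1/z_{ab})$. The deficits, truncated at $\log N$, have total mean $NI$ and variance at most $NI\log N$. Chebyshev's inequality gives $\ell\le N-NI/2+O(1)$, as required.

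Suppose now that $I<N^{-1/2}\log N$, and put $\tau=N^{-1/8}$. Then $\mathbb E[d_{ab}^2]=O(N^{-1/2}\log N)$ and $\mathbb E[d_{ab}^2;\,d_{ab}^2\le9\tau]=O(N^{-1/2})$. Draw an axis $o$ from Bob's distribution. By the triangle inequality and Markov's inequality, some $o$ satisfies
\[
\mathbb E[d_{ao}^2]+\mathbb E[d_{bo}^2]=O(N^{-1/2}\log N),\qquad\mathbb E[d_{ao}^2;\,d_{ao}^2\le9\tau]=O(N^{-1/2}).
\]
Eve implements a phase flip about $o$ with probability $g=c_1N^{-1/2}$, and keeps the environment.

Given the bases and Alice's bit, let $B$ be the Bhattacharyya coefficient between Bob's outcomes with and without the attack. The flipped and unflipped states have overlap $\sqrt{1-d_{ao}^2}$, so concavity gives $1-B\le g\,d_{ao}^2$. Bob's probabilities change by at most $g\,d_{ao}$, so the $\chi^2$ bound gives $1-B\le2g^2d_{ao}^2/d_{ab}^2$. We distinguish three kinds of pairs.
\begin{itemize}
\item Pairs with $d_{ab}^2>\tau$ contribute $o(g^2)$ to $\mathbb E[1-B]$, by the second bound.
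\item Pairs with $d_{ao}^2\le9\tau$ contribute $O(gN^{-1/2})$, by the first.
\item The remaining pairs have $d_{ao}^2>9\tau$ and $d_{bo}^2>4\tau$. Since $a$ and $b$ are independent, they have probability $O(N^{-3/4}\log^2N)$, and contribute $o(gN^{-1/2})$.
\end{itemize}
The attack therefore changes the distribution of all the data by at most $\sqrt{2N\,\mathbb E[1-B]}\le\frac1{10}$, for small $c_1$ and large $N$. Disregarding aborts, the protocol then gives a key within $\frac3{10}$ of ideal over the phase-flip channel. With probability tending to $1$, at least $Ng/2$ of the samples in the second converse are flips. Hence $\ell\le N-\frac{Ng}2\log(1/g)+O(1)$.
\end{proof}

\section{Conclusion}

The loss of order $N^{3/4}$ in asymmetric BB84 comes from sifting, and independent settings do not force it. At nonzero error rates, the noise of the KGR protocol can be spent on matching bases after the measurement. This lowers the loss to order $N^{2/3}$ with standard hardware, and to $N^{1/2}$ with a tilted receiver. At zero error rate, the optimal loss for independently drawn bases is of order $N^{1/2}\log N$.

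A first group of limitations concerns the devices.
\begin{itemize}
\item Section \ref{sec3} requires Bob to measure qubits at known angles, and Section \ref{sec5} requires this of both parties. Only Section \ref{sec4} covers threshold detectors on both sides.
\item In Sections \ref{sec3} and \ref{sec4}, Alice's basis and flips in the key rounds must remain secret.
\item Multi-photon laser pulses reveal information about the basis. We make no claim about the bounds of \cite{cs} for weak coherent pulses.
\end{itemize}
A second group concerns the strength of the results.
\begin{itemize}
\item The bounds (\ref{keyA}), (\ref{keyB}) and (\ref{keyC}) hold at finite $N$, but the advantage that we prove is one of order, and we have not evaluated it numerically. The weights in (\ref{scoreA}) grow like $p^{-2}$, and the optimal $p$ is very small at low error rates. There we expect the advantage to appear only for blocks far longer than those in use.
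\item The estimate (\ref{leak}) ignores the complexity of decoding. A code that stays a fixed factor above the Shannon limit lowers the asymptotic rate itself.
\item For $Q>0$, higher asymptotic rates are known with two-way post-processing \cite{wmuk} and, near the threshold, with block preprocessing \cite{srs}. The equivalence (\ref{povm}) does not depend on the post-processing, but we have not derived finite-key bounds for those schemes.
\item The optimal constants in front of the three orders remain open.
\end{itemize}

\end{document}
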